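\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Zero-free intervals for chromatic polynomials from\\ vertex orderings and high connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\maketitle

\begin{abstract}
It is proved that, for every $k\geq 2$, a graph with a spanning maximal $k$-degenerate subgraph has no non-integer chromatic root in $(-\infty,(k+1)/2]$, and that the chromatic roots of such graphs are dense in $[(k+1)/2,\infty)$. The same method shows that, in graphs of linear minimum degree and large constant connectivity, every bounded real chromatic root lies within $O(1/n)$ of an integer, and that there is no root in $(1,2)$ unless the graph is bipartite. In contrast, the chromatic roots of $3$-connected graphs are dense in $[1.914,\infty)$. The main tool is a cone of functions, defined by non-negativity of Fourier coefficients along forests, which is preserved when a vertex is summed out.
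\end{abstract}

\section{Introduction}

For a graph $G$, the \emph{chromatic polynomial} $P(G,t)$ is the polynomial whose value at a positive integer $p$ is the number of proper $p$-colourings of $G$. Its real zeros are the \emph{chromatic roots} of $G$. By results of Tutte~\cite{Tutte} and Jackson~\cite{Jackson}, the only chromatic roots in $(-\infty,32/27]$ are $0$ and $1$. Thomassen~\cite{ThomassenDense} showed that chromatic roots are dense in the rest of the real line. It is therefore natural to ask which properties of a graph give a longer zero-free interval. Two kinds of property have received particular attention: the presence of a spanning structure, and high connectivity.

For the first kind, Thomassen~\cite{ThomassenPath} proved that a Hamiltonian path moves the endpoint $32/27$ to $1.295\ldots$, and Perrett~\cite{Perrett} proved that a spanning tree with three leaves moves it to $1.290\ldots$. Both constants are best possible. Longer intervals were found by Dong and Koh. We say that $v_1,\dots,v_n$ is a \emph{$k$-link ordering} of $G$ if $v_1,\dots,v_k$ form a clique and every other vertex has at least $k$ earlier neighbours.

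\begin{theorem}\emph{\cite{DongKoh04,DongKoh06}}\label{thm:DK}
\begin{enumerate}[(a)]
\item If $G$ has a spanning $k$-tree, then $G$ has no non-integer chromatic root in $(0,k)$.
\item If $G$ has a $2$-link ordering which is also a Hamiltonian path, then $G$ has no chromatic root in $(1,2)$.
\end{enumerate}
\end{theorem}

Both parts prescribe where the earlier neighbours of a vertex lie. In (a) they include a clique of size $k$, and in (b) they include the preceding vertex. Our first result determines what happens, for every $k$, when nothing is prescribed. A graph has a $k$-link ordering precisely when it has a spanning maximal $k$-degenerate subgraph in the sense of Lick and White~\cite{LickWhite}; for $k=1$ this is a spanning tree. We write $(t)_k=t(t-1)\cdots(t-k+1)$, and note that $(t)_k$ divides $P(G,t)$ for such a graph.

\begin{theorem}\label{thm:link}
Let $k\geq 2$ and let $G$ be a graph on $n$ vertices with a $k$-link ordering. Then the polynomial $(-1)^{n-k}P(G,t)/(t)_k$ is positive for all real $t\leq (k+1)/2$. Furthermore, the chromatic roots of graphs with a $k$-link ordering are dense in $[(k+1)/2,\infty)$.
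\end{theorem}

Thus the closure of the set of chromatic roots of this class is exactly
\[
\{0,1,\dots,\lfloor (k+1)/2\rfloor\}\cup[(k+1)/2,\infty).
\]
For $k=3$ the whole of $(1,2)$ is zero-free. Royle~\cite{Royle} asked which classes of graphs have this property. He observed that the graphs covered by~\cite{DongKoh06} have no independent set $S$ whose deletion leaves more than $|S|$ components. Graphs with a $3$-link ordering satisfy no toughness condition of this kind: deleting three independent vertices can leave arbitrarily many components.

For the second kind of property, every $2$-connected bipartite graph of odd order has a chromatic root in $(1,2)$. Jackson~\cite{Jackson,JacksonSurvey} conjectured that no other $3$-connected graph has one, and Royle~\cite{Royle} found counterexamples. Woodall~\cite{Woodall} showed that complete bipartite graphs can have chromatic roots arbitrarily close to any integer greater than one. Our second result says that, for dense graphs of high connectivity, bounded roots occur only near the integers. It also shows that the non-bipartite case of Jackson's conjecture holds for these graphs.

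\begin{theorem}\label{thm:dense}
Let $0<c<1$, let $q\geq 2$ be an integer, and put $k=\lceil 16q(q+1)2^q/c\rceil$. There is a constant $C=C(c,q)$ such that the following hold for every $k$-connected graph $G$ with $n\geq C$ vertices and minimum degree at least $cn$.
\begin{enumerate}[(a)]
\item Every chromatic root $t\leq q$ of $G$ lies within $C/n$ of an integer.
\item If $G$ is not bipartite, then $G$ has no chromatic root in $(1,2)$.
\end{enumerate}
\end{theorem}

The connectivity hypothesis cannot be dropped, because attaching a large clique at each vertex of a fixed graph preserves its chromatic roots. Our last result shows that Jackson's conjecture fails on a whole interval at connectivity three. In particular, a $3$-link ordering cannot be replaced by $3$-connectivity in Theorem~\ref{thm:link}.

\begin{theorem}\label{thm:three}
The chromatic roots of $3$-connected graphs are dense in $[2-\varepsilon_0,\infty)$, where $\varepsilon_0\approx 0.0867$ is the positive root of $1-11\varepsilon-5\varepsilon^2-14\varepsilon^3-2\varepsilon^4-2\varepsilon^5$.
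\end{theorem}

Our proof of Theorem~\ref{thm:dense} makes essential use of the minimum degree, and we have not been able to remove that hypothesis.

\begin{problem}
Given $q$ and $\varepsilon>0$, is there a $k$ such that every chromatic root $t\leq q$ of a $k$-connected graph lies within $\varepsilon$ of an integer?
\end{problem}

There is no analogue for complex zeros, since those of $k$-connected graphs are dense in the plane for every $k$~\cite{Sokal}.

\section{Preliminaries}

Graphs are finite and simple, and $[m]=\{1,\dots,m\}$. An ordering of the vertices is recorded by naming them $1,\dots,m$. As in the work of Jackson and Sokal~\cite{JacksonSokal}, the induction becomes easier when colourings carry weights. Our weights may depend on many vertices at once.

Let $\Omega_m$ be the set of arrays $x=(x_{ij})_{1\leq i<j\leq m}$ with entries in $\{0,1\}$, and write $x_{ji}=x_{ij}$. A partition $\pi$ of $[m]$ gives the array $x^\pi$ in which $x^\pi_{ij}=1$ exactly when $i$ and $j$ lie in the same part. For a colouring $\sigma$, the array $x^\sigma$ is that of its partition into colour classes. The partition into singletons gives the zero array $\mathbf 0$.

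Let $G$ be a graph on $[m]$, let $f\colon\Omega_m\to\mathbb R$, and let $\pi$ be a partition of $[r]$ into independent sets, where $0\leq r\leq m$. Define
\[
Z_\pi(G,f,t)=\sum_{\rho}(t-|\pi|)_{|\rho|-|\pi|}\,f(x^\rho),
\]
where $\rho$ runs over the partitions of $[m]$ into independent sets whose restriction to $[r]$ is $\pi$. For an integer $p\geq|\pi|$, the value $Z_\pi(G,f,p)$ is the sum of $f(x^\sigma)$ over the proper $p$-colourings $\sigma$ which extend a fixed colouring of $[r]$ with colour classes $\pi$. We omit the subscript when $r=0$, so $P(G,t)=Z(G,1,t)$. If $r=m$ then $Z_\pi(G,f,t)=f(x^\pi)$.

An edge $ij$ may be removed from $G$ at the cost of multiplying $f$ by $1-x_{ij}$. We shall prove identities by counting $p$-colourings for large integers $p$. Both sides will be polynomials in $p$, so $p$ may then be replaced by any real number.

\subsection{Forest-Positive Functions}

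A \emph{frame} on $[m]$ is a pair $(F,D)$. Here $F$ is a rooted forest on $[m]$ in which every non-root vertex is larger than its parent, and $D$ is any set of pairs $(i,j)$ such that $i$ is a proper ancestor of $j$. For such a pair, let $c(i,j)$ be the child of $i$ on the path to $j$. Give each non-root vertex $c$ a sign $s_c\in\{1,-1\}$, and define $x(s)\in\Omega_m$ by
\[
x_{ij}(s)=\begin{cases}\frac12(1-s_{c(i,j)})&\text{if }(i,j)\in D,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{definition}
A function $f\colon\Omega_m\to\mathbb R$ is \emph{forest-positive} if, for every frame, the function $s\mapsto f(x(s))$ is a non-negative linear combination of monomials $\prod_{c\in S}s_c$, where $S$ may be empty. The set of these functions is $\PP_m$, and $f\succeq g$ means that $f-g\in\PP_m$.
\end{definition}

Polynomials in signs with non-negative coefficients are familiar from Griffiths' inequalities for ferromagnets~\cite{Griffiths}, and the use of forests goes back to Whitney's broken circuit theorem~\cite{Whitney}. We need no results from either source.

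\begin{proposition}\label{prop:basic}
\begin{enumerate}[(a)]
\item $\PP_m$ contains the non-negative constants and is closed under sums and products. Also $1-x_{ij}\succeq\frac12$.
\item If $f\in\PP_m$, then setting one of its variables to $0$ gives a member of $\PP_m$.
\item If $f\in\PP_m$, then $|f(x^\pi)|\leq f(\mathbf 0)$ for every partition $\pi$ of $[m]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $s_c^2=1$ and $1-x_{ij}(s)$ is either $1$ or $\frac12(1+s_c)$. For (b), delete the corresponding pair from $D$. For (c), let $F$ consist of one increasing path on each part of $\pi$, and let $D$ contain all ancestor pairs. Then $x(s)=x^\pi$ when all signs are $-1$, while $x(s)=\mathbf 0$ when all signs are $1$. The latter choice gives the sum of the coefficients.
\end{proof}

For a non-empty set $B\subseteq[m]$, define
\[
N_B(x)=\sum_{i\in B}\ \prod_{j\in B,\,j>i}(1-x_{ij}).
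\]
Then $N_B(x^\sigma)=|\sigma(B)|$, since the sum counts the largest vertex of each colour in $B$. The next lemma is the source of the constant in Theorem~\ref{thm:link}.

\begin{lemma}\label{lem:count}
$N_B\succeq\frac12(|B|+1)$.
\end{lemma}

\begin{proof}
Fix a frame. For $i\in B$ let $C_i=\{c(i,j):j\in B,\ (i,j)\in D\}$, which is a set of children of $i$. The factors $\frac12(1+s_c)$ take only the values $0$ and $1$, so
\[
N_B(x(s))=\sum_{i\in B}\prod_{c\in C_i}\tfrac12(1+s_c).
\]
All coefficients are non-negative, and the constant term is
\[
\sum_{i\in B}2^{-|C_i|}\geq\sum_{i\in B}\bigl(1-\tfrac12|C_i|\bigr).
\]
It suffices to show that $\sum_{i\in B}|C_i|\leq|B|-1$.

For $c\in C_i$, let $\psi(c)$ be the least element of $B$ in the subtree rooted at $c$. Ancestors are smaller than their descendants, so $i$ is the nearest proper ancestor of $\psi(c)$ in $B$. Hence $\psi(c)$ determines both $i$ and $c$. Thus $\psi$ is an injection from the disjoint union of the sets $C_i$ into $B$, and it misses the least element of $B$.
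\end{proof}

We now introduce the operators which remove the last vertex. Write an element of $\Omega_m$ as $(x,y)$, where $x\in\Omega_{m-1}$ and $y_i=x_{im}$ for $i<m$. Let $B\subseteq[m-1]$ and $u\in[m-1]\setminus B$. For $e\in\{0,1\}$ define $y^e$ by
\[
y^e_i=x_{iu}\ \text{ if $i<u$ and $i\notin B$},\qquad y^e_u=e,\qquad y^e_i=0\ \text{ otherwise}.
\]
For a function $f$ on $\Omega_m$, put
\[
f^\circ(x)=f(x,0),\qquad
\partial^B_uf(x)=\bigl(f(x,y^0)-f(x,y^1)\bigr)\prod_{b\in B}(1-x_{bu}).
\]

\begin{lemma}\label{lem:operators}
\begin{enumerate}[(a)]
\item If $f\in\PP_m$, then $f^\circ$ and $\partial^B_uf$ lie in $\PP_{m-1}$.
\item Let $\sigma$ be a $p$-colouring of $[m-1]$, and let $\sigma\gamma$ denote its extension giving $m$ the colour $\gamma$. For every function $f$ and every $\gamma\notin\sigma(B)$,
\begin{equation}\label{eq:one}
f(x^{\sigma\gamma})=f^\circ(x^\sigma)-\sum_{u:\,\sigma(u)=\gamma}\partial^B_uf(x^\sigma).
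\end{equation}
Consequently
\begin{equation}\label{eq:sum}
-\sum_{\gamma\notin\sigma(B)}f(x^{\sigma\gamma})=\bigl(|\sigma(B)|-p\bigr)f^\circ(x^\sigma)+\sum_{u\notin B}\partial^B_uf(x^\sigma).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(F,D)$ be a frame on $[m-1]$. Adding $m$ as a new root proves the claim for $f^\circ$.

For the other claim, add $m$ as a child of $u$. Add to $D$ the pair $(u,m)$, and all pairs $(i,m)$ such that $(i,u)\in D$ and $i\notin B$. We have $c(u,m)=m$, and $c(i,m)=c(i,u)$ for the other new pairs. So the array of the new frame is $(x(s),y^0)$ when $s_m=1$ and $(x(s),y^1)$ when $s_m=-1$. On this frame $f$ has the form $\alpha(s)+s_m\beta(s)$, where $\alpha$ and $\beta$ have non-negative coefficients. Therefore $f(x(s),y^0)-f(x(s),y^1)=2\beta(s)$. The remaining factors are covered by Proposition~\ref{prop:basic}(a).

(b) Let $u_1<\dots<u_\ell$ be the vertices of $[m-1]$ with colour $\gamma$. None of them is in $B$. For $u=u_h$, the vector $y^0$ is the indicator of $\{u_1,\dots,u_{h-1}\}$ and $y^1$ is the indicator of $\{u_1,\dots,u_h\}$. Thus the sum in~\eqref{eq:one} telescopes. Summing over $\gamma$ gives~\eqref{eq:sum}, because $\partial_u^Bf(x^\sigma)=0$ whenever $\sigma(u)\in\sigma(B)$.
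\end{proof}

\section{Two Special Classes of Graphs}

This section contains the constructions. In each of them, two parameters are tuned so that two competing exponential terms exchange dominance inside a prescribed interval. This principle also underlies the density theorems in~\cite{Sokal,ThomassenDense}.

Fix $k\geq2$ and $m\geq k$. Take a clique $K$ on $m$ vertices and an independent set $B$ of $k$ vertices, each joined to all of $K$. Add $a$ vertices with neighbourhood $B$ and $b$ vertices with neighbourhood $B\cup K$. The resulting graph $G_{m,a,b}$ has a $k$-link ordering. Classifying colourings by the number $j$ of colours on $B$ gives
\begin{equation}\label{eq:family}
P(G_{m,a,b},t)=(t)_m\sum_{j=1}^kS(k,j)\,(t-m)_j\,(t-j)^a\,(t-m-j)^b,
\end{equation}
where $S(k,j)$ is a Stirling number of the second kind.

\begin{lemma}\label{lem:density}
The chromatic roots of the graphs $G_{m,a,b}$ are dense in $[(k+1)/2,\infty)$.
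\end{lemma}

\begin{proof}
Let $I\subset((k+1)/2,\infty)$ be an open interval containing no integer. For $2\leq j\leq k$ and $t\in I$, put
\[
\mu_j(t)=\frac1{j-1}\log\frac{t-1}{|t-j|}>0.
\]
Since $\mu_j'(t)=-1/((t-1)(t-j))$, each $\mu_j$ and each difference of two of them is strictly monotone on $I$. Choose $t_0\in I$ at which the $\mu_j$ are distinct, and let $\mu_h(t_0)$ be the smallest value. We can then find $t_1,t_2\in I$ near $t_0$, and $\mu>0$, such that
\[
\mu_h(t_2)<\mu<\mu_h(t_1),\qquad \mu<\mu_j(t_i)\quad(j\neq h,\ i=1,2).
\]
For $j<t$, the number $\mu_j(t)$ is the mean of $1/(t-y)$ over $y\in[1,j]$, and this increases with $j$. Hence either $h=2$ or $h>t_0$.

Take $a\equiv h\pmod 2$ and $b=2\lfloor\mu ma/2\rfloor$, with $m>\sup I$. Let $R_j$ be the absolute value of the ratio of the $j$th term of the sum in~\eqref{eq:family} to the first. Then
\[
\lim_{a\to\infty}\frac{\log R_j}{a}=-(j-1)\mu_j(t)+\mu m\log\frac{m+j-t}{m+1-t},
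\]
and the right-hand side tends to $(j-1)(\mu-\mu_j(t))$ as $m\to\infty$. So if $m$ is large, and then $a$ is large, the sum has the sign of its first term at $t_1$ and the sign of its $h$th term at $t_2$.

The first term is negative. The $h$th term has the sign of $(-1)^h(t-h)^a$, which is positive both when $h=2$ and when $h>t_0$. Thus there is a root between $t_1$ and $t_2$.
\end{proof}

Our second class is built from a piece which also occurs in Royle's graphs~\cite{Royle}. Start with three vertices $r,x,w$ and the edges $rx$ and $rw$. An \emph{ear} consists of two vertices $u,v$, the edges $xu$ and $wv$, and three further vertices with neighbourhood $\{r,u,v\}$. Let $H_{a,b}$ be obtained by adding $a$ disjoint ears, and $b$ vertices with neighbourhood $\{r,x,w\}$.

For $a,b\geq1$ this graph is $3$-connected. Indeed, $H_{a,b}-r$ is $2$-connected, so no $2$-cut contains $r$. Every vertex other than $r$ is adjacent to $r$ or to three neighbours of $r$, so no $2$-cut avoids $r$.

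\begin{lemma}\label{lem:ears}
The chromatic roots of the graphs $H_{a,b}$ with $a,b\geq1$ are dense in $[2-\varepsilon_0,2]$.
\end{lemma}

\begin{proof}
Fix a proper colouring of $r,x,w$. Let $\alpha$ be the number of ways to colour an ear when $x$ and $w$ have the same colour, and let $\beta$ be the number when they do not. Classifying by the number of colours on $\{r,u,v\}$, and writing $t=2-\varepsilon$, we obtain
\begin{align*}
\alpha&=(t-1)^3+3(t-2)^4+(t-2)(t-3)^4\\
&=1-4\varepsilon-\varepsilon^2-7\varepsilon^3-\varepsilon^4-\varepsilon^5,\\
\beta&=(t-1)^3+(3t-7)(t-2)^3+(t^2-5t+7)(t-3)^3\\
&=-(7\varepsilon+4\varepsilon^2+7\varepsilon^3+\varepsilon^4+\varepsilon^5).
\end{align*}
Thus $\alpha+\beta$ is the polynomial defining $\varepsilon_0$, and $\alpha>|\beta|>0$ for $\varepsilon\in(0,\varepsilon_0)$. For even $a$ and $b$,
\begin{equation}\label{eq:ears}
P(H_{a,b},t)=t(t-1)\bigl(\alpha^a\varepsilon^b-\varepsilon|\beta|^a(1+\varepsilon)^b\bigr).
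\end{equation}

The function $\theta(\varepsilon)=\log(\alpha/|\beta|)/\log(1+1/\varepsilon)$ is positive and real analytic on $(0,\varepsilon_0)$. It tends to $1$ at the left endpoint and to $0$ at the right, so it is constant on no subinterval. In any subinterval we can therefore choose $\varepsilon_1,\varepsilon_2$, together with positive integers $a_0,b_0$, such that $\theta(\varepsilon_1)<b_0/a_0<\theta(\varepsilon_2)$. If $(a,b)$ is a large even multiple of $(a_0,b_0)$, then~\eqref{eq:ears} is negative at $\varepsilon_1$ and positive at $\varepsilon_2$.
\end{proof}

\section{Main Results}

\subsection{Vertex Orderings}

We first show that a vertex with enough earlier neighbours can be summed out without leaving the cone.

\begin{lemma}\label{lem:vertex}
Let $G$ be a graph on $[m]$ in which $m$ has degree $d\geq1$, let $f\in\PP_m$, and let $t$ be real. Suppose that $d\geq2t-1$, or that the neighbours of $m$ include a clique of size at least $t$. Then there is $f'\in\PP_{m-1}$ such that $f'(\mathbf 0)\geq(d-t)f(\mathbf 0)$ and
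\[
Z_\pi(G,f,t)=-Z_\pi(G-m,f',t)
\]
for every $r<m$ and every partition $\pi$ of $[r]$ into independent sets.
\end{lemma}

\begin{proof}
Let $W$ be the neighbourhood of $m$. In the first case put $B=W$ and $h=N_B$. In the second case let $B$ be the clique and let $h$ be the constant $|B|$. In both cases $h(x^\sigma)=|\sigma(B)|$ for every proper colouring $\sigma$ of $G-m$. Also $h\succeq t$, by Lemma~\ref{lem:count} in the first case. Define
\[
\hat f=f\prod_{u\in W\setminus B}(1-x_{um}),\qquad
f'=(h-t)\hat f^{\,\circ}+\sum_{u\notin B}\partial_u^B\hat f .
\]
Then $f'\in\PP_{m-1}$ by Lemma~\ref{lem:operators}(a), and the required identity follows from~\eqref{eq:sum}.

At $\mathbf 0$, the first term of $f'$ equals $(|B|-t)f(\mathbf 0)$. Each $u\in W\setminus B$ contributes $f(\mathbf 0)$, and all other terms are non-negative. Hence $f'(\mathbf 0)\geq(d-t)f(\mathbf 0)$.
\end{proof}

\begin{theorem}\label{thm:ordering}
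Let $G$ be a graph on $[n]$ in which $[m]$ is a clique, and let $t$ be real. Suppose that each vertex $i>m$ has $d_i\geq1$ earlier neighbours, and that either $d_i\geq2t-1$ or these neighbours include a clique of size at least $t$. Then the polynomial $P(G,t)/(t)_m$ satisfies
\[
(-1)^{n-m}\frac{P(G,t)}{(t)_m}\geq\prod_{i>m}(d_i-t).
\]
\end{theorem}

\begin{proof}
The hypotheses give $d_i\geq t$ for $i>m$. The quotient is $Z_{\pi_0}(G,1,t)$, where $\pi_0$ is the partition of $[m]$ into singletons. Starting with $f=1$, apply Lemma~\ref{lem:vertex} to the vertices $n,n-1,\dots,m+1$ in turn. This gives $g\in\PP_m$ with $Z_{\pi_0}(G,1,t)=(-1)^{n-m}g(\mathbf 0)$ and $g(\mathbf 0)\geq\prod_{i>m}(d_i-t)$.
\end{proof}

The case $m=1$ contains Tutte's interval $(0,1)$ for connected graphs, and the clique alternative contains Theorem~\ref{thm:DK}(a). The case $m=2$ shows that $(1,2)$ is zero-free whenever $G$ can be built from an edge by adding vertices which have either three earlier neighbours or two adjacent ones.

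\begin{proof}[Proof of Theorem~\ref{thm:link}]
Apply Theorem~\ref{thm:ordering} with $m=k$. For $t\leq(k+1)/2$ we have $d_i\geq k\geq2t-1$ and $d_i>t$. The density statement is Lemma~\ref{lem:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A graph with a $3$-link ordering and at least four vertices is $3$-connected. So Lemma~\ref{lem:density} with $k=3$ gives density in $[2,\infty)$, and Lemma~\ref{lem:ears} gives the rest.
\end{proof}

\subsection{Dense Graphs of High Connectivity}

For the remainder of the paper, $q\geq2$ is an integer and $M=4q(q+1)2^q$.

A dense graph need not have a $k$-link ordering, for two reasons. It may consist of dense parts joined only by matchings, and it may have no large clique. The next two lemmas deal with these obstacles. The first sums out a whole clique which is attached by a matching.

\begin{lemma}\label{lem:clique}
Let $G$ be a graph on $[m+M]$ whose last $M$ vertices form a clique $A$. Suppose that each $a\in A$ has a neighbour $c_a\in[m]$, and that the vertices $c_a$ are distinct. If $0\leq t\leq q$ and $f\in\PP_{m+M}$, then there is $f'\in\PP_m$ with $f'(\mathbf 0)\geq f(\mathbf 0)$ and
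\[
Z(G,f,t)=(-1)^MZ(G-A,f',t).
\]
\end{lemma}

\begin{proof}
Absorb into $f$ the edges between $A$ and $[m]$ other than the edges $ac_a$. Since $A$ is a clique, we may also set to $0$ all variables of $f$ with both indices in $A$. By Proposition~\ref{prop:basic} we still have $f\in\PP_{m+M}$, and $f(\mathbf 0)$ is unchanged.

For $a\in A$, let $L_{a,0}$ be the operator which sets the variables $x_{ia}$ to $0$. For $u\in[m]\setminus\{c_a\}$, let $L_{a,u}$ be the operator $\partial_u^{\{c_a\}}$ acting on these variables. Finally, put $L_{a,c_a}=L_{a,0}$. The operators belonging to different vertices of $A$ act on disjoint sets of variables.

Fix a $p$-colouring $\sigma$ of $[m]$ and a colour $\gamma$, and consider the operator
\begin{equation}\label{eq:L}
L_{a,0}-\sum_{u:\,\sigma(u)=\gamma}L_{a,u}
\end{equation}
at $x^\sigma$. If $\gamma\neq\sigma(c_a)$, then by~\eqref{eq:one} it has the effect of giving $a$ the colour $\gamma$. If $\gamma=\sigma(c_a)$, then it gives zero.

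For $J\subseteq A$ and an injection $\varphi\colon J\to[m]$, define
\[
f_\varphi=\prod_{\{a,b\}\subseteq J}(1-x_{\varphi(a)\varphi(b)})\cdot\Bigl(\prod_{a\in J}L_{a,\varphi(a)}\prod_{a\in A\setminus J}L_{a,0}\Bigr)f .
\]
Applying Lemma~\ref{lem:operators}(a) to the vertices of $A$ in decreasing order shows that $f_\varphi\in\PP_m$. Let $D_j$ be the sum of the $f_\varphi$ over all $J$ and $\varphi$ with $|J|=j$.

Now expand the product of the operators~\eqref{eq:L} over $a\in A$, and sum over the injective colourings of $A$. A term indexed by $\varphi$ prescribes the colours on $J$. These must be distinct, and the other vertices of $A$ can then be coloured in $(p-j)_{M-j}$ ways. It follows that the required identity holds with
\[
f'=\sum_{j=0}^Mw_jD_j,\qquad w_j=\prod_{\ell=j}^{M-1}(\ell-t).
\]
The coefficients $w_j$ with $j\leq q$ may be negative, so we compare the $D_j$.

Given $\varphi$ with $|J|=j\leq q$, there are at least $M-2j$ vertices $a\in A\setminus J$ such that $c_a\notin\varphi(J)$. For each of them, extend $\varphi$ to $\varphi'$ by setting $\varphi'(a)=c_a$. Since $L_{a,c_a}=L_{a,0}$,
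\[
f_{\varphi'}=f_\varphi\prod_{b\in J}(1-x_{c_a\varphi(b)})\succeq2^{-j}f_\varphi .
\]
Each $\varphi'$ arises in this way at most $j+1$ times. Therefore
\[
D_{j+1}\succeq\frac{M-2j}{(j+1)2^j}D_j\succeq3qD_j\qquad(0\leq j\leq q).
\]

Put $h=q+1$. For $j\geq h$ we have $w_j\geq1$. For $j<h$ we have $|w_j|\leq q^{h-j}w_h$, and so $w_jD_j\succeq-3^{j-h}w_hD_h$. Hence
\[
f'\succeq\Bigl(1-\sum_{j<h}3^{j-h}\Bigr)w_hD_h\succeq\tfrac12D_h\succeq D_0 .
\]
Thus $f'\in\PP_m$ and $f'(\mathbf 0)\geq D_0(\mathbf 0)=f(\mathbf 0)$.
\end{proof}

The second lemma shows that a set with many common neighbours behaves almost like a clique. Its proof uses a weighted form of the identity for the mean number of colours in a colouring~\cite{BartelsWelsh}.

\begin{lemma}\label{lem:twins}
Let $G$ be a graph on $[m]$, and let $T=[m]\setminus[r]$ satisfy $|T|\geq r$. Let $A\subseteq[r]$ be completely joined to $T$. Let $\pi$ be a partition of $[r]$ into independent sets in which two vertices of $A$ share a part, and let $\pi_0$ be the partition of $[r]$ into singletons. If $f\in\PP_m$ and $0\leq t\leq|A|/2$, then
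\[
|Z_\pi(G,f,t)|\leq\frac{2r}{|T|-r+1}\,|Z_{\pi_0}(G,f,t)|.
\]
\end{lemma}

\begin{proof}
Absorb into $f$ all edges which meet $T$ but not $A$. Remove the vertices of $T$ in decreasing order, each time applying the operator $g\mapsto\mu g^\circ+\sum_{u\notin A}\partial_u^Ag$, where $\mu$ is an indeterminate. The result is $\sum_j\mu^jg_j$, with $g_j\in\PP_r$ by Lemma~\ref{lem:operators}(a). By~\eqref{eq:sum},
\[
(-1)^{|T|}Z_\pi(G,f,t)=\sum_j(\nu-t)^jg_j(x^\pi),
\]
where $\nu$ is the number of parts of $\pi$ which meet $A$. The same formula holds for $\pi_0$, with $\nu=|A|$.

Put $\Phi_f(\mu)=\sum_j\mu^jg_j(\mathbf 0)$ and $\lambda=|A|-t$. The polynomial $\Phi_f$ depends linearly on $f$, and has non-negative coefficients whenever $f\in\PP_m$. For $\pi$ we have $1\leq\nu\leq|A|-1$, so $|\nu-t|\leq\lambda-1$. Proposition~\ref{prop:basic}(c) now gives
\begin{equation}\label{eq:Phi}
|Z_\pi(G,f,t)|\leq\Phi_f(\lambda-1),\qquad|Z_{\pi_0}(G,f,t)|=\Phi_f(\lambda).
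\end{equation}

Let $\tilde f=(N_{[m]}-r)f$. When $[r]$ has $r$ distinct colours, $N_{[m]}-r$ counts the further colours used on $T$. Summing separately over each of the $p-r$ possible further colours, we obtain
\[
Z_{\pi_0}(G,\tilde f,p)=(p-r)\bigl(Z_{\pi_0}(G,f,p)-Z_{\pi_0}(G,f,p-1)\bigr).
\]
Substituting $p=t+1$, and noting that $0\leq r-t-1\leq r$, gives
\[
\Phi_{\tilde f}(\lambda-1)=(r-t-1)\bigl(\Phi_f(\lambda)-\Phi_f(\lambda-1)\bigr)\leq r\,\Phi_f(\lambda).
\]
On the other hand, Lemma~\ref{lem:count} gives $\tilde f\succeq\frac12(|T|-r+1)f$. Hence
\[
\Phi_{\tilde f}(\lambda-1)\geq\tfrac12(|T|-r+1)\,\Phi_f(\lambda-1).
\]
Together with~\eqref{eq:Phi}, these two inequalities prove the lemma.
\end{proof}

It remains to find a bounded set of vertices to which the two lemmas apply. Note that the connectivity in Theorem~\ref{thm:dense} is $k=\lceil4M/c\rceil$.

\begin{lemma}\label{lem:structure}
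There are $\eta>0$ and $L$, depending only on $c$ and $q$, with the following property. Let $G$ be $k$-connected, with $n$ sufficiently large and minimum degree at least $cn$. Then there is a set $X$ of at most $L$ vertices, with an ordered partition into single vertices and sets of size $M$ called \emph{cores}, such that:
\begin{enumerate}[(i)]
\item the first part is a core, and every other core can be matched into the union of the earlier parts;
\item every single vertex has at least $M$ neighbours in earlier parts;
\item every core has at least $\eta n$ common neighbours in $G$;
\item the vertices outside $X$ can be listed after $X$ so that each has at least $M$ earlier neighbours;
\item if $G$ is not bipartite, then neither is $G[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=c/\bigl(4\binom kM\bigr)$. We begin with an observation. If each of $k$ vertices has at least $cn/2$ neighbours in a set $R$, then some $M$ of them have at least $\eta n$ common neighbours in $R$. Indeed, there are at least $kcn/2$ incidences. The members of $R$ adjacent to fewer than $M$ of the $k$ vertices account for at most $Mn\leq kcn/4$ of them. So at least $cn/4$ members of $R$ are adjacent to $M$ or more, and the pigeonhole principle applies.

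Use the observation with $R=V(G)$ to choose the first core, and let this be the initial set $X$. For a set $S$, let $S^+$ consist of $S$ and all vertices with at least $M$ neighbours in $S$. Put $Y=V(G)\setminus X^{++}$.

Suppose that $|Y|\geq k$. We also have $|X^{++}|\geq\eta n\geq k$. By $k$-connectivity and K\"onig's theorem, there is a matching of size $k$ between $Y$ and $X^{++}$. Each vertex of $Y$ has fewer than $M$ neighbours in $X^+$, and hence at least $cn/2$ outside $X^+$. By the observation, some set $A$ of $M$ matched vertices of $Y$ has at least $\eta n$ common neighbours outside $X^+$.

Each partner of a vertex of $A$ lies in $X^{++}$. If it is not already in $X$, it can be appended as a single vertex after appending at most $M$ single vertices from $X^+$. Do this for all the partners, and then append $A$ as a core. This step preserves (i)--(iii), adds at most $M(M+2)$ vertices to $X$, and adds at least $\eta n$ vertices to $X^+$.

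After at most $1/\eta$ steps we therefore have $|Y|<k$. Each vertex of $Y$ then has at least $cn-k\geq M$ neighbours in $X^{++}$. So $X^{+++}=V(G)$, which gives (iv). Moreover, any vertex can now be brought into $X$ by appending at most $1+M+M^2$ single vertices, and this preserves (i)--(iv).

Finally, suppose that $G$ is not bipartite, and take a shortest odd cycle, of length $\ell$. If $\ell\geq5$, then no vertex has three neighbours on this cycle, so $\ell cn\leq2n$. Thus $\ell\leq\max\{3,2/c\}$, and we bring the vertices of the cycle into $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
There are no negative chromatic roots, so fix $t\in[0,q]$. Below, $C_1,C_2,\dots$ depend only on $c$ and $q$, and $n$ is large. Take $X$ as in Lemma~\ref{lem:structure}. Name its vertices $1,\dots,r$ following the order of its parts, and name the other vertices as in~(iv).

Since $M\geq2q-1$ and $M-t\geq1$, Lemma~\ref{lem:vertex} removes all vertices outside $X$. It gives $g\in\PP_r$ with $g(\mathbf 0)\geq1$ and
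\[
Z_\pi(G,1,t)=(-1)^{n-r}g(x^\pi)
\]
for every partition $\pi$ of $X$ into independent sets. Summing over $\pi$ with weights $(t)_{|\pi|}$ gives $P(G,t)=(-1)^{n-r}Z(G[X],g,t)$.

Call such a partition \emph{bad} if two vertices of some core lie in the same part. Let $H$ be obtained from $G[X]$ by making every core a clique. Then
\begin{equation}\label{eq:split}
(-1)^{n-r}P(G,t)=Z(H,g,t)+\sum_{\pi\text{ bad}}(t)_{|\pi|}\,g(x^\pi).
\end{equation}

\medskip\noindent\textbf{Claim 1: $|Z(H,g,t)|\geq|(t)_M|\,g(\mathbf 0)$.}

Remove the parts of $X$ in reverse order, except for the first. Use Lemma~\ref{lem:vertex} for single vertices and Lemma~\ref{lem:clique} for cores. The weight function stays forest-positive, and its value at $\mathbf 0$ never decreases. We end with $Z(H,g,t)=\pm Z(K_M,g',t)=\pm(t)_M\,g'(\mathbf 0)$, where $g'(\mathbf 0)\geq g(\mathbf 0)$.

\medskip\noindent\textbf{Claim 2: $|g(x^\pi)|\leq C_1g(\mathbf 0)/n$ for every bad partition $\pi$.}

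Let $A$ be a core with two vertices in the same part of $\pi$. Let $T$ be the set of common neighbours of $A$ outside $X$, so that $|T|\geq\eta n-L$. The numbers $Z_\pi(G,1,t)$ and $Z_{\pi_0}(G,1,t)$ do not depend on the order of the vertices outside $X$. We may therefore move $T$ to directly after $X$. Every vertex outside $X\cup T$ still has at least $M$ earlier neighbours. Remove these vertices by Lemma~\ref{lem:vertex}, and apply Lemma~\ref{lem:twins} to $G[X\cup T]$ with the resulting weight function. This gives
\[
|g(x^\pi)|\leq\frac{2L}{\eta n-2L}\,g(\mathbf 0),
\]
which proves the claim.

\medskip
Now suppose that $P(G,t)=0$. By~\eqref{eq:split} and the two claims,
\begin{equation}\label{eq:final}
|(t)_M|\leq\frac{C_1}{n}\sum_{\pi\text{ bad}}|(t)_{|\pi|}|.
\end{equation}
The number of terms is bounded in terms of $L$, so $|(t)_M|\leq C_2/n$. All but at most one of the factors of $(t)_M$ have absolute value at least $\frac12$. Hence $t$ lies within $2^MC_2/n$ of an integer, which proves (a).

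For (b), suppose in addition that $G$ is not bipartite and that $t\in(1,2)$. By Lemma~\ref{lem:structure}(v), every partition in~\eqref{eq:final} has at least three parts. So the right-hand side of~\eqref{eq:final} is at most $C_3|(t)_3|/n$. The left-hand side is at least $|(t)_3|$, which is positive. This is a contradiction when $n>C_3$.
\end{proof}

\end{document}
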